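\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\Bmin}{B_{\min}}
\newcommand{\Bmax}{B_{\max}}
\newcommand{\dmin}{d_{\min}}

\title{\bfseries Competitive Equilibrium for Chores:\\
a Short Analysis of the Greedy Frank-Wolfe Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We revisit the greedy Frank-Wolfe algorithm of Chaudhury, Kroer, Mehta and Nan for linear Fisher markets in which $n$ agents share $m$ divisible chores. Their main theorem bounds the number of linear programs it solves before reaching an $\epsilon$-strongly approximate competitive equilibrium; for equal incomes the bound is $\tilde O(n/\epsilon^2)$. We give a simpler proof, for arbitrary earning requirements. By LP duality, every iterate is an \emph{exact} equilibrium of a market in which the same total requirement is divided differently among the agents. By the inequality $\log s\le s-1$, the objective rises by at least the squared Hellinger distance between that division and the true one. Summing over the iterations gives the theorem. No relative strong convexity, stepsize estimate, perturbation argument or case analysis is needed. We also give an explicit starting point from which the bound does not depend on the disutilities, and is $O(n\log m/\epsilon^2)$ for equal incomes.

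\section{Introduction}

We consider markets in which agents are paid to carry out divisible chores. Every agent has a linear disutility function and must earn a prescribed amount. In a \emph{competitive equilibrium} (CE), every agent earns her amount in the least unpleasant way that the prices permit, and all the work gets done. With equal earning requirements, a CE is an envy-free and efficient division of the chores.

Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya~\cite{BMSY} described these equilibria as KKT points of a nonconvex analogue of the Eisenberg-Gale program. The logarithmic objective of that program diverges at some boundary points, called poles, which makes it hard to use in algorithms. Chaudhury, Kroer, Mehta and Nan~\cite{CKMN} found a dual-like program without poles, and applied to it the greedy Frank-Wolfe (GFW) algorithm, which solves one linear program (LP) per iteration. Their main theorem~\cite[Theorem~7]{CKMN} states that GFW reaches an $\epsilon$-strongly approximate CE within
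\begin{equation}\label{eq:target}
O\Big(n\,\frac{\Bmax}{\Bmin}\,\log\Big(\frac{mD}{\Bmin}\Big)\,\frac1{\epsilon^2}\Big)
\end{equation}
iterations. Here $\Bmin$ and $\Bmax$ are the extreme earning requirements and $D$ is the largest disutility.

Their proof first shows, through a theory of relatively strongly convex maximization, that some step of GFW is short. It then shows that a short step yields an approximate equilibrium. The length of a step appears neither in the hypothesis nor in the conclusion, so one may ask:
\begin{quote}
\emph{Can the equilibrium error of an iterate be read directly from the gain in the objective?}
\end{quote}
It can, and doing so removes most of the proof.

\paragraph{Organization.}
After describing the contributions and earlier work, we fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:dual} proves two lemmas about the program of~\cite{CKMN}, and Section~\ref{sec:gfw} proves the convergence theorem. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:example} shows that a normalization left implicit in~\eqref{eq:target} cannot be dropped.

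\subsection{Our Contributions}

\paragraph{A direct proof of the convergence theorem.}
We analyze the same algorithm, with the same output and the same notion of approximation. We regard each iterate as an exact CE for earning requirements $e_i$ that have the same sum as the true requirements $B_i$ (Lemma~\ref{lem:exact}). Since the sums agree, a one-line estimate shows that the objective gains at least $\sum_i(\sqrt{e_i}-\sqrt{B_i})^2$ (Lemma~\ref{lem:gain}). The objective is bounded, so few iterations can have any $e_i$ far from $B_i$ (Theorem~\ref{thm:main}). The only theorem we import is LP duality.

This dispenses with the following parts of the proof in~\cite{CKMN}: the rate for Bregman divergences (Theorem~5 there), the local quadratic bound on the Itakura-Saito distance and the two cases it forces (Theorem~6), the perturbation argument for positive prices (Claim~1), and the passage from a short step to a small equilibrium error (Lemma~2). Of the last we keep only the use of complementary slackness. Our Lemma~\ref{lem:exact} also yields the other principal result of~\cite{CKMN}, the correspondence between KKT points and equilibria (Theorem~\ref{thm:kkt} below), which has a separate proof there.

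\paragraph{A bound free of the disutilities.}
If GFW starts with all the money on one suitably chosen chore, the logarithm in~\eqref{eq:target} improves to $\log m$. This takes no additional argument, and we have not seen it stated before.

\subsection{Related Work}

The closest earlier argument is the second analysis of GFW in~\cite[Appendix~A]{CKMN}. It already writes the gain in the objective as a weighted sum of logarithms of requirements over earnings, and we owe that idea to it. It works with the unscaled dual solution, which need not clear the market. As a result it treats under-allocation and wrong earnings as two cases, each with its own product estimate, and it reaches only an approximate CE in which clearing is relaxed as well. We scale the dual solution before estimating anything. Then only the earnings can be wrong, and their total is right.

Polynomial-time approximation algorithms were first given by Boodaghians, Chaudhury and Mehta~\cite{BCM} and by Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM}. Both measure progress by a Nash product, and the latter also confines the error to the earnings. Chen, Jiang and So~\cite{CJS} later analyzed different algorithms through a difference-of-convex formulation, and the dual program was extended to convex homogeneous disutilities in~\cite{TZ,CKMN2}. Cookson, Ebadian, Peters and Shah~\cite{CEPS} apply GFW to public bads, again arguing through short steps. Murhekar~\cite{Mur} uses relative entropy to compute approximate earning-restricted equilibria. Finding an exact CE was recently shown to be CLS-complete~\cite{KMN,LMTYZ}.

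Our tools are classical. Lemma~\ref{lem:exact} is a form of the second welfare theorem; compare the variational characterization of CE in~\cite{BS}. Greedy Frank-Wolfe steps for convex maximization were studied by Mangasarian~\cite{Man}, and telescoping their gains appears in~\cite{JNRS}. The estimate in Lemma~\ref{lem:gain} is the standard proof that Kullback-Leibler divergence dominates squared Hellinger distance~\cite[Section~2.4]{Tsy}. Charging progress to a divergence between actual and desired marginals follows the short analyses of Sinkhorn's algorithm in~\cite{AWR,CK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fisher Market with Chores}

There is one unit of each chore $j\in[m]$. Agent $i\in[n]$ has an earning requirement $B_i>0$ and a disutility $d_{ij}>0$ per unit of chore $j$.\footnote{Positivity is also used in~\cite{CKMN}, which divides by both quantities. A chore with $d_{ij}=0$ can be given to agent $i$ at price zero and removed.} At prices $p\in\R^m_{\ge0}$, a bundle $x_i\in\R^m_{\ge0}$ pays her $\inp{p}{x_i}$ and causes her disutility $\inp{d_i}{x_i}$. We write
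\[
B=\sum_iB_i,\quad \Bmin=\min_iB_i,\quad \Bmax=\max_iB_i,\quad
D=\max_{i,j}d_{ij},\quad \dmin=\min_{i,j}d_{ij}.
\]

\begin{definition}[\cite{CKMN}]
A pair $(p,x)\in\R^m_{\ge0}\times\R^{n\times m}_{\ge0}$ is a \emph{CE for the requirements $(B_i)$} if
\begin{itemize}
\item[(E1)] every agent $i$ earns $\inp{p}{x_i}=B_i$;
\item[(E2)] for every $i$, any bundle $v\in\R^m_{\ge0}$ with $\inp{p}{v}\ge\inp{p}{x_i}$ has $\inp{d_i}{v}\ge\inp{d_i}{x_i}$;
\item[(E3)] every chore $j$ has $\sum_ix_{ij}=1$.
\end{itemize}
For $0<\epsilon<1$, it is an \emph{$\epsilon$-strongly approximate CE} if it satisfies (E2) and (E3), and $\inp{p}{x_i}/B_i$ lies in $[1-\epsilon,\,1/(1-\epsilon)]$ for every $i$.
\end{definition}

\subsection{Linear Programming Duality}

We use the duality theorem in its usual form~\cite[Chapter~7]{Sch}. If an LP is feasible and has a finite value, then it and its dual have optimal solutions. Feasible primal and dual solutions are both optimal if and only if their values agree, or equivalently, complementary slackness holds.

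\section{The Chores Dual Program}\label{sec:dual}

The pole-free program of~\cite{CKMN} maximizes $f$ over $Y$, where
\begin{equation}\label{eq:program}
f(\beta,p)=-\sum_iB_i\log\beta_i,\qquad
Y=\Big\{(\beta,p)\in\R^{n+m}_{\ge0}:\ p_j\le\beta_id_{ij}\ \ \forall i,j,\quad \sum_jp_j=B\Big\}.
\end{equation}
(We omit from the objective the term $\sum_jp_j$, which is constant on $Y$.) Let $f^*=\sup_Yf$.

Each chore $j$ gives a point $y^{[j]}\in Y$, with $p_j=B$, all other prices zero, and $\beta_i=B/d_{ij}$. Let $\hat y$ be the best of these $m$ points, that is, one whose chore maximizes $\sum_iB_i\log d_{ij}$. The pigeonhole argument of~\cite[Lemma~1]{CKMN}, which rules out poles, also compares $f^*$ with $f(\hat y)$.

\begin{lemma}\label{lem:range}
Every point of $Y$ has $\beta>0$, and $f^*\le f(\hat y)+B\log m\le B\log(mD/B)$.
\end{lemma}

\begin{proof}
If $(\beta,p)\in Y$, then $p_j\ge B/m$ for some $j$, so $\beta_i\ge B/(md_{ij})$ for all $i$. Hence $f(\beta,p)\le f(y^{[j]})+B\log m$. Moreover, $f(y^{[j]})\le f(\hat y)\le B\log(D/B)$.
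\end{proof}

Next we minimize a linear function with weights $w\in\R^n_{>0}$ over $Y$. This LP is on the left below, and its dual is on the right, with multipliers $z_{ij}$ for $p_j\le\beta_id_{ij}$ and $\lambda$ for $\sum_jp_j=B$:
\begin{equation}\label{eq:lp}
\min_{(\beta,p)\in Y}\ \sum_iw_i\beta_i
\qquad\left|\qquad
\begin{aligned}
\max_{z\ge0,\ \lambda\in\R}\quad&\lambda B\\
\text{s.t.}\quad&\inp{d_i}{z_i}\le w_i&&\forall i,\\
&\textstyle\sum_iz_{ij}\ge\lambda&&\forall j.
\end{aligned}\right.
\end{equation}
Both have optimal solutions, since $Y$ is nonempty and the left objective is nonnegative. Whatever the weights, these solutions form an exact equilibrium of some market.

\begin{lemma}\label{lem:exact}
Let $(\beta,p)$ and $(z,\lambda)$ be optimal in~\eqref{eq:lp}. Then $\lambda>0$, the numbers $e_i=w_i\beta_i/\lambda$ are positive and sum to $B$, and $(p,z/\lambda)$ is a CE for the requirements $(e_i)$.
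\end{lemma}

\begin{proof}
Duality gives $\lambda B=\sum_iw_i\beta_i$, and $\beta>0$; this proves the claims about $\lambda$ and $e$. By feasibility, $x=z/\lambda$ satisfies
\[
B=\sum_jp_j\ \le\ \sum_{i,j}p_jx_{ij}\ \le\ \sum_{i,j}\beta_id_{ij}x_{ij}\ \le\ \sum_ie_i=B .
\]
The three inequalities hold term by term, for each $j$, each $(i,j)$ and each $i$ respectively, so every term is tight. In particular,
\begin{equation}\label{eq:tight}
\inp{p}{x_i}=\beta_i\inp{d_i}{x_i}=e_i ,
\end{equation}
which gives (E1). If a bundle $v$ pays at least $e_i$, then $\beta_i\inp{d_i}{v}\ge\inp{p}{v}\ge\beta_i\inp{d_i}{x_i}$, which gives (E2). Finally, each chore $j$ has some $x_{ij}>0$, because $\sum_ix_{ij}\ge1$. Tightness in the second inequality gives $p_j=\beta_id_{ij}>0$, and then tightness in the first gives (E3).
\end{proof}

The correspondence of~\cite[Theorem~3]{CKMN} comes from the case $w_i=B_i/\beta_i$. We include it for completeness; Section~\ref{sec:gfw} does not use it.

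\begin{theorem}\label{thm:kkt}
The map $(\beta,p,z,\lambda)\mapsto(p,z)$ is a bijection from the KKT points of~\eqref{eq:program}, taken with their multipliers, to the CE for the requirements $(B_i)$.
\end{theorem}

\begin{proof}
As $\partial f/\partial\beta_i=-B_i/\beta_i$, the KKT conditions say exactly that $(\beta,p)$ and $(z,\lambda)$ are optimal in~\eqref{eq:lp} for $w_i=B_i/\beta_i$. The common value is then $B$, so $\lambda=1$ and $e_i=B_i$. Thus $(p,z)$ is a CE by Lemma~\ref{lem:exact}, and it determines $\beta$ by~\eqref{eq:tight}.

Conversely, given a CE $(p,x)$, put $\beta_i=\max_jp_j/d_{ij}$. Then $(\beta,p)\in Y$ by (E1) and (E3). Agent $i$ could earn $B_i$ from a maximizing chore alone, at disutility $w_i=B_i/\beta_i$, so $\inp{d_i}{x_i}\le w_i$ by (E2). Hence $(\beta,p)$ and $(x,1)$ are feasible in~\eqref{eq:lp} with the same value $B$, and both are optimal.
\end{proof}

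\section{Greedy Frank-Wolfe Method}\label{sec:gfw}

From the point $y^{t-1}=(\beta^{t-1},p^{t-1})$, GFW moves to a maximizer of $\inp{\nabla f(y^{t-1})}{y}$ over $Y$, and it stops if $y^{t-1}$ is already one. This maximization is~\eqref{eq:lp} with $w_i=B_i/\beta^{t-1}_i$. Algorithm~\ref{alg:gfw} states the method in these terms. Its allocation $x^t$ is the rescaled dual solution called $\bar x^t$ in~\cite{CKMN}.

\begin{algorithm}[ht]
\caption{Greedy Frank-Wolfe~\cite{CKMN}}\label{alg:gfw}
\begin{algorithmic}[1]
\Require a point $y^0=(\beta^0,p^0)\in Y$
\For{$t=1,2,\dots$}
\State take any optimal $y^t=(\beta^t,p^t)$ and $(z^t,\lambda^t)$ in~\eqref{eq:lp} for $w_i=B_i/\beta^{t-1}_i$
\State $x^t\gets z^t/\lambda^t$
\State \textbf{if} $y^{t-1}$ is also optimal \textbf{then} set $y^t\gets y^{t-1}$ and \textbf{return} $(p^t,x^t)$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Progress in One Iteration}

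By Lemma~\ref{lem:exact}, each pair $(p^t,x^t)$ is an exact CE for the requirements
\begin{equation}\label{eq:earn}
e^t_i=\frac{B_i}{\lambda^t}\cdot\frac{\beta^t_i}{\beta^{t-1}_i},
\qquad\text{and}\qquad\sum_ie^t_i=B .
\end{equation}
If the algorithm stops, then $\beta^t=\beta^{t-1}$, so $e_i^t=B_i$ and it returns a CE of the given market. In general, the distance from $(e^t_i)$ to $(B_i)$ is bounded by the gain in $f$.

\begin{lemma}\label{lem:gain}
In every iteration, $f(y^t)-f(y^{t-1})\ge\sum_i\big(\sqrt{e^t_i}-\sqrt{B_i}\big)^2$.
\end{lemma}

\begin{proof}
The point $y^{t-1}$ is feasible for the LP and has value $B$, so $\lambda^t\le1$. Therefore
\[
\sum_iB_i\log\frac{\beta^{t-1}_i}{\beta^t_i}
\ \ge\ \sum_iB_i\log\frac{B_i}{e^t_i}
\ \ge\ \sum_i2B_i\bigg(1-\sqrt{\frac{e^t_i}{B_i}}\bigg)
\ =\ \sum_i\Big(\sqrt{e^t_i}-\sqrt{B_i}\Big)^2 .
\]
The first step uses~\eqref{eq:earn}, the second is $\log s\le s-1$ at $s=\sqrt{e^t_i/B_i}$, and the third uses $\sum_ie^t_i=\sum_iB_i$. The left side equals $f(y^t)-f(y^{t-1})$.
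\end{proof}

\subsection{Convergence to Approximate Competitive Equilibrium}

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$. In any run of GFW, at most $4(f^*-f(y^0))/(\Bmin\epsilon^2)$ of the pairs $(p^t,x^t)$ fail to be an $\epsilon$-strongly approximate CE. Moreover, such a CE is reached within
\[
2+\frac{4B}{\Bmin}\cdot\frac{\log R}{\epsilon^2}
\ \le\ 2+4n\,\frac{\Bmax}{\Bmin}\cdot\frac{\log R}{\epsilon^2}
\]
iterations, where one may take
\begin{itemize}
\item[(a)] $R=mD/\Bmin$, if $f(y^0)\ge0$;
\item[(b)] $R=mD/\dmin$, for every $y^0\in Y$;
\item[(c)] $R=m$, if $y^0=\hat y$.
\end{itemize}
\end{theorem}

\begin{proof}
Every pair $(p^t,x^t)$ satisfies (E2) and (E3). So if it fails, some ratio $e^t_i/B_i$ lies outside
\[
\big[\,1-\epsilon,\ 1/(1-\epsilon)\,\big]\ \supseteq\ \big[\,(1-\epsilon/2)^2,\ (1+\epsilon/2)^2\,\big].
\]
Then $(\sqrt{e^t_i}-\sqrt{B_i})^2>B_i\epsilon^2/4$. By Lemma~\ref{lem:gain}, each failure raises $f$ by more than $\Bmin\epsilon^2/4$, and no iteration lowers $f$. This proves the first claim.

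For (a) and (c), Lemma~\ref{lem:range} gives $f^*-f(y^0)\le B\log R$. For (b), count the failures after the first iteration. Optimality in the first LP forces $\beta^1_i=\max_jp^1_j/d_{ij}\le B/\dmin$, so $f(y^1)\ge B\log(\dmin/B)$, and Lemma~\ref{lem:range} gives $f^*-f(y^1)\le B\log R$. A run that stops earlier ends at an exact CE.
\end{proof}

\begin{remark}[Relation to the original statement]
Part (a) is the bound~\eqref{eq:target}. Its hypothesis is implicit in~\cite{CKMN}, where $f^*-f(y^0)$ is bounded above by $f^*$. Part (b) gives~\eqref{eq:target} from \emph{every} starting point once $\dmin\ge\Bmin$. This holds for unit requirements and integer disutilities. It can always be arranged by changing the unit of disutility, which leaves the pairs $(p^t,x^t)$ unchanged. With no condition on either the start or the units, \eqref{eq:target} is false; see Appendix~\ref{app:example}.
\end{remark}

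\begin{remark}[Finite termination]
In an iteration that does not stop, $\lambda^t<1$, so the first inequality in the proof of Lemma~\ref{lem:gain} is strict. If the LP solver returns vertices of $Y$, no vertex can recur before the algorithm stops. Hence GFW ends at an exact CE after finitely many iterations, as deduced in~\cite{CKMN} from~\cite{Man}.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conclusion}

GFW moves through exact equilibria of markets that differ from the given one only in how the total requirement is divided, and the sum of the squared errors along its path is at most $f^*-f(y^0)$. This is all that the convergence theorem needs. The results of~\cite{CKMN} on relatively strongly convex maximization apply beyond markets, and we do not reprove them.

\paragraph{Dependence on the accuracy.}
A running time polynomial in the input size and $\log(1/\epsilon)$ is unlikely in view of~\cite{KMN,LMTYZ}. We do not know whether the factor $1/\epsilon^2$ is tight for GFW. Our proof discards the term $B\log(1/\lambda^t)$ from each gain, and a sharper analysis might make use of it.

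\appendix
\section{The Original Bound Needs a Normalization}\label{app:example}

This example plays no part in the proof of Theorem~\ref{thm:main}. Take two agents with $B_1=B_2=1$, and $m\ge4$ chores with $d_{1j}=1$ and $d_{2j}=m^{-j}$. Here $D=\Bmin=1$, so for $\epsilon=1/2$ the expression~\eqref{eq:target} is $O(\log m)$. We give a start from which the first $m-2$ iterates all fail.

Write $\rho=\beta_2/\beta_1$ and $S(\rho)=\sum_j\min\{1,\rho m^{-j}\}$. A vector $\beta>0$ extends to a point of $Y$ exactly when $\beta_1S(\rho)\ge2$. So the LP in iteration $t$ chooses $\rho=\rho^t$ to minimize
\[
\frac{1+\rho/\rho^{t-1}}{S(\rho)} .
\]
On the interval where exactly $\ell$ of the numbers $m,m^2,\dots,m^m$ lie below $\rho$, we have $S(\rho)=\ell+\sigma_\ell\rho$ with $\sigma_\ell=\sum_{\ell<j\le m}m^{-j}$. There the derivative of the ratio has the sign of $\ell/\rho^{t-1}-\sigma_\ell$. Suppose that $\rho^{t-1}=m^k$ for an integer $k$ with $3\le k\le m$.
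\begin{itemize}
\item If $\ell\le k-2$, the sign is negative, since $\ell m^{-k}<m^{1-k}\le\sigma_\ell$.
\item If $\ell\ge k-1$, the sign is positive, since $\ell m^{-k}\ge2m^{-k}>\sigma_\ell$.
\end{itemize}
Hence $\rho^t=m^{k-1}$. Starting from a point of $Y$ with $\rho^0=m^m$, we get $\rho^t=m^{m-t}$ for $1\le t\le m-2$. For these $t$, \eqref{eq:earn} gives $e^t_2/e^t_1=1/m$, so agent~2 earns $2/(m+1)<1/2$. On the same market, by Theorem~\ref{thm:main}(c), the start $\hat y$ needs only $O(\log m)$ iterations.

\end{document}
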